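\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{defn}[equation]{Definition}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{fact}[equation]{Fact}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}
\newtheorem{ex}[equation]{Example}

\def\Z{\mathbb{Z}}
\def\Zp{\mathbb{Z}_{(p)}}
\def\Q{\mathbb{Q}}
\def\C{\mathbb{C}}
\def\F{\mathbb{F}}
\def\bH{\mathbb{H}}
\def\CP{\mathbb{CP}}
\def\cA{\mathcal{A}}
\def\cO{\mathcal{O}}
\def\cT{\mathcal{T}}
\def\sD{\mathsf{D}}
\def\sM{\mathsf{M}}
\def\Eul{\mathrm{Euler}}
\def\Vb{\overline{V}}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\arsinh}{arsinh}

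\begin{document}

\title[Euler numbers of $Sp$-manifolds of arbitrary level]{Euler numbers of $Sp$-manifolds of arbitrary level, and Minkowski's bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lin and Yamashita proved that the Euler number of a closed manifold with a strict tangential $Sp(k)$-structure is divisible by $24/\gcd(24,k)$. We extend this to every level $n$, meaning that the tangent bundle is the sum of $n$ copies of a quaternionic bundle of rank $k$, and we prove a converse. In the divisibility statement, $24$ is replaced by an explicit multiple of $(2n+1)!$. In the converse, it is replaced by Minkowski's bound for the finite subgroups of $GL_{2n}(\Q)$. Together they give the optimal divisibility, for all $k$, at every prime with $p(p-1)>2n$. A further constraint appears when $p(p-1)=2n$. The same results hold for complex bundles.
\end{abstract}

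\maketitle
\tableofcontents

\section{Introduction}

A closed $4$-manifold whose structure group reduces to $Sp(1)$ has Euler number divisible by $24$. This is a form of Rokhlin's theorem. In dimension $4k$ the corresponding statement is
\begin{align}\label{eq_LY}
\left.\frac{24}{\gcd(24,k)}\,\right|\,\Eul(X).
\end{align}
Salamon \cite{Sal} proved it for compact hyperk\"ahler manifolds, and Lin and Yamashita \cite[Section 7.2]{LY} proved it for all closed manifolds with a strict tangential $Sp(k)$-structure. The latter proof uses the case $n=1$ of their topological elliptic genera
\begin{align}\label{eq_genus}
MT(Sp(k),n\overline{V}_{Sp(k)})\longrightarrow \mathrm{TMF}[kV_{Sp(n)}]^{Sp(n)} .
\end{align}
This paper asks which Euler numbers occur for the tangential structures on the left of \eqref{eq_genus}, for all $n$ and $k$.

\begin{defn}[Manifolds of level $n$]
Let $H$ be $Sp$ or $U$, and let $n,k\ge1$. An \emph{$H(k)$-manifold of level $n$} is a closed smooth manifold $X$ with an isomorphism of real vector bundles
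\[
TX\cong E^{\oplus n},
\]
where $E$ is a quaternionic, respectively complex, vector bundle of rank $k$. No stabilization is allowed.
\end{defn}

The Euler numbers of these manifolds form a subgroup of $\Z$ (Lemma \ref{lem_strict}). We denote its nonnegative generator by $d^H_n(k)$. For a positive integer $\nu$, put
\begin{align}
\sD(\nu):=\delta_\nu\prod_p p^{\lfloor \nu/(p-1)\rfloor},\qquad
\sM(\nu):=\prod_p p^{\sum_{i\ge0}\lfloor \nu/(p^i(p-1))\rfloor},
\end{align}
where $\delta_\nu=2$ if $\nu\equiv2\pmod 4$ and $\delta_\nu=1$ otherwise. The second number is \emph{Minkowski's bound}, the least common multiple of the orders of the finite subgroups of $GL_\nu(\Q)$; see \cite{Ser}. The first even values are as follows.
\[
\begin{array}{c|cccc}
\nu&2&4&6&8\\ \hline
\sD(\nu)&24&720&120960&3628800\\
\sM(\nu)&24&5760&2903040&1393459200
\end{array}
\]

\begin{thm}[Euler numbers at level $n$]\label{thm_main}
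Let $n,k\ge1$. Put $\nu=2n$ if $H=Sp$, and $\nu=n$ if $H=U$.
\begin{enumerate}
\item We have
\begin{align}\label{eq_main}
\frac{\sD(\nu)}{\gcd(\sD(\nu),k)}\ \Bigm|\ d^H_n(k)\ \Bigm|\ \frac{\sM(\nu)}{\gcd(\sM(\nu),k)}.
\end{align}
\item We have $d^H_n(k+\sM(\nu))=d^H_n(k)$.
\item If $\nu=p(p-1)$ for an odd prime $p$, then $p^{p+1}$ divides $k(k-1)\,d^H_n(k)$.
\end{enumerate}
\end{thm}

The statement \eqref{eq_LY} is the left half of \eqref{eq_main} for $H=Sp$ and $n=1$. The right half is an existence theorem for manifolds, and most of the paper is spent on it. Comparing the bounds gives exact values.

\begin{cor}[Exact values]\label{cor_exact}
In the notation of Theorem \ref{thm_main}, the following hold.
\begin{enumerate}
\item If $p(p-1)>\nu$, then for every $k$,
\[
v_p\bigl(d^H_n(k)\bigr)=\max\Bigl(0,\ \Bigl\lfloor\frac{\nu}{p-1}\Bigr\rfloor-v_p(k)\Bigr).
\]
\item If $p$ is odd, $p(p-1)=\nu$ and $k\not\equiv1\pmod p$, then
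\[
v_p\bigl(d^H_n(k)\bigr)=\max\bigl(0,\ p+1-v_p(k)\bigr).
\]
\item We have $d^{Sp}_1(k)=d^U_2(k)=24/\gcd(24,k)$ for every $k$.
\end{enumerate}
\end{cor}

Let us spell out what these statements add to \eqref{eq_LY}.
\begin{enumerate}
\item The constraint involves every prime $p\le\nu+1$, and $(\nu+1)!$ divides $\sD(\nu)$. The gap between the two bounds is much smaller, since $\log(\sM(\nu)/\sD(\nu))=O(\nu)$.
\item However large the level is, \emph{every} integer is the Euler number of a connected $H(k)$-manifold of level $n$ once $\sM(\nu)$ divides $k$. For $r\equiv2,4\pmod 8$ the Clifford algebra on $r$ generators is the algebra of quaternionic matrices of size $n=2^{r/2-1}$. An $Sp$-structure of that level therefore amounts to $r$ anticommuting almost complex structures. So a closed connected manifold of positive dimension and Euler number $1$ can carry arbitrarily many of them.
\item The bound \eqref{eq_LY} is optimal, even if the structure group is required to reduce further to $U(k)\subset Sp(k)$.
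\item One might expect $d^H_n(k)=\sD(\nu)/\gcd(\sD(\nu),k)$ in general. This is false: for each odd prime $p$, it fails at the first value of $\nu$ outside the range of Corollary \ref{cor_exact} (1).
\end{enumerate}
We do not determine the exact power of $p$ in $d^H_n(k)$ in general when $p(p-1)\le\nu$; see Remark \ref{rem_open}.

We now describe the closest earlier work. For $SU$-manifolds, Bauer and Yamashita \cite{BY} proved that the connective topological elliptic genus is surjective in homotopy. Their analogous theorem for $Sp$-manifolds is listed as forthcoming in \cite{LY}. The value of $d^{Sp}_1(k)$ should follow from it, and we claim no priority for that special case. At the other extreme $k=1$, Atiyah duality identifies $d^U_n(1)$ with the codegree of the negative of the Hopf bundle over $\CP^n$. This number was studied by Crabb and Knapp \cite{CK}, and the $K$-theoretic lower bound for it is classical. Feldman \cite{Fel} observed that a complex line subbundle of the tangent bundle forces an almost complex manifold to have even Euler number.

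The left half of \eqref{eq_main} reduces to the case $k=1$ by the Becker--Gottlieb transfer. For the right half we stop the construction of \eqref{eq_genus} just before the sigma orientation is applied, and we use Borel equivariance. This gives a map to the sections of a family of Thom spectra over $BU(n)$. Our \emph{completion theorem} (Theorem \ref{thm_completion}) shows that this map can be reversed. As a result, a virtual bundle $Y$ of rank $k$ on a large skeleton of $BU(n)$, whose product with the reduced universal bundle is fibre homotopy trivial, produces $U(j)$-manifolds of level $n$ with Euler number $p$-adically close to $\binom kj$. We find such a $Y$ of rank $\sM(n)$, up to a $p$-adic unit, from the Adams conjecture and an identity of symmetric functions.

Three ideas here have earlier sources. For $n=1$, related Borel constructions appear in \cite{AFG}, \cite{BDS} and \cite{BY}. The use of transfers in the completion theorem follows Snaith's stable splitting of $BU$ \cite{Sna}. The identity of symmetric functions is modelled on Schur's character-theoretic proof of Minkowski's theorem, as presented in \cite{Ser}. No result on equivariant $\mathrm{TMF}$ is used.

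Section \ref{sec_prelim} translates the problem into homotopy theory. Section \ref{sec_completion} proves the completion theorem, and Section \ref{sec_mink} constructs the bundles $Y$. Section \ref{sec_app} deduces Theorem \ref{thm_main}.

\subsection{Notations and conventions}
\begin{enumerate}
\item $S$ is the sphere spectrum, $\otimes$ is the smash product, and $X^\xi$ is the Thom spectrum of a virtual bundle $\xi$, with no shift of degree. We write $D_pW=(W^{\otimes p})_{h\Sigma_p}$.
\item $v_p$ is the $p$-adic valuation, and $(x)_j=x(x-1)\cdots(x-j+1)$.
\item $V$ is the universal bundle over $BU(n)$, and $\Vb=V-n$.
\item A \emph{family} over a space $B$ is a functor from the $\infty$-groupoid $B$. Its limit is denoted by $\Gamma(B;-)$.
\item A spectrum $Z$ is \emph{$p$-finite} if $\bigoplus_i\pi_iZ$ is a finite $p$-group.
\end{enumerate}

\section{Preliminaries}\label{sec_prelim}

\subsection{Tangential Thom spectra and Euler numbers}
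Fix $H$ and $n$. Let $E$ be the universal bundle over $BH(k)$, and put
\begin{align}
R_k:=BH(k)^{-nE},\qquad R_0:=S.
\end{align}
Up to a shift, this is the spectrum $MT(H(k),n\overline V_{H(k)})$ of \cite{LY}. Direct sum gives products $R_k\otimes R_l\to R_{k+l}$. The zero section of $nE$ gives a multiplicative map
\[
\epsilon\colon R_k\longrightarrow\Sigma^\infty BH(k)_+\longrightarrow S .
\]
We call $\epsilon_*(z)\in\Z$ the \emph{Euler number} of $z\in\pi_0R_k$. It depends only on the Hurewicz image of $z$.

\begin{lem}\label{lem_strict}
The set of Euler numbers of $H(k)$-manifolds of level $n$ is $\epsilon_*(\pi_0R_k)$. If their dimension is at least $4$, each value is attained by a connected manifold.
\end{lem}

\begin{proof}
Let $d$ be the real rank of $nE$, which is even. By Pontryagin--Thom, $\pi_0R_k$ is the bordism group of closed $d$-manifolds $X$ with a bundle $E$ and a \emph{stable} isomorphism of $TX$ with $E^{\oplus n}$. This isomorphism orients $X$, and $\epsilon_*[X]=\langle e(E)^n,[X]\rangle$. For a manifold of level $n$ this number is $\Eul(X)$.

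Conversely, represent a given class by $X$. Both $\epsilon_*[X]$ and $\Eul(X)$ reduce mod $2$ to the top Stiefel--Whitney number. This settles $d=2$, where all even integers occur. For $d\ge4$, make $X$ connected by surgery. Connected sum with the framed boundaries $S^1\times S^{d-1}$ and $S^2\times S^{d-2}$ changes $\Eul(X)$ by $-2$ and $+2$, and preserves the bordism class. So we may assume $\Eul(X)=\epsilon_*[X]$.

The oriented bundles $TX$ and $E^{\oplus n}$ are stably isomorphic. They therefore differ only on the top cell, by a multiple of $TS^d$. Since $TS^d$ has Euler number $2$, that multiple is zero.
\end{proof}

For $H=U$ let $L$ be the universal line bundle and $x=c_1(L)$. We identify $H^*(R_1)$ with $x^{-n}\Z[x]$ by the Thom isomorphism, and we let $b_i\in H_{2i}(R_1)$ be dual to $x^i$. Then
\begin{align}\label{eq_HR}
\bigoplus_{j\ge0}H_*(R_j)=\Z[b_i\mid i\ge-n],
\end{align}
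where $H_*(R_j)$ consists of the homogeneous polynomials of degree $j$. The ring homomorphism $\epsilon_*$ sends $b_0$ to $1$ and the other generators to $0$.

\subsection{Transfers}

\begin{fact}[{\cite{BG}, \cite[Chapter IV]{LMS}}]\label{fact_tr}
Let $K$ be a closed subgroup of a compact connected Lie group $G$, and let $\xi$ be a virtual representation of $G$. There is a transfer $BG^\xi\to BK^\xi$ whose composite with the projection $BK^\xi\to BG^\xi$ is multiplication by $\Eul(G/K)$ in integral homology.
\end{fact}

\begin{lem}\label{lem_rel}
Write $d(k)=d^H_n(k)$. Then
\begin{enumerate}
\item $d(k+l)$ divides $d(k)d(l)$;
\item $d(j)$ divides $\binom kj d(k)$ for $1\le j\le k$;
\item $d^{Sp}_n(k)$ divides $d^U_{2n}(k)$, which divides $2^kd^{Sp}_n(k)$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), take products. For (2), follow the transfer $R_k\to R_j\otimes R_{k-j}$ by $\mathrm{id}\otimes\epsilon$. The Grassmannian $H(k)/(H(j)\times H(k-j))$ has Euler number $\binom kj$. For (3), the restriction of $\bH^k$ to $U(k)$ is $\C^k\oplus\C^k$ as a real representation, and $\Eul(Sp(k)/U(k))=2^k$. Apply the projection and the transfer.
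\end{proof}

\subsection{Three standard facts}

\begin{fact}[Thom ring spectra; see \cite{AB}]\label{fact_thom}
The Thom spectrum of an infinite loop map to $BU$ is an $E_\infty$-ring, functorially in the map. Its Thom isomorphism in integral homology is natural and multiplicative.
\end{fact}

\begin{fact}[Homological stability \cite{Nak}]\label{fact_nak}
The connectivity of the map $\Sigma^\infty B\Sigma_{i-1\,+}\to\Sigma^\infty B\Sigma_{i\,+}$ tends to infinity with $i$.
\end{fact}

For a finite connected complex $B$, the oriented $p$-local stable spherical fibrations over $B$ form a finite $p$-group $[B,BSL_1S_{(p)}]$. Let
\[
J\colon\widetilde K^0(B)_{(p)}\longrightarrow[B,BSL_1S_{(p)}]
\]
be the $J$-homomorphism.

\begin{fact}[The Adams conjecture \cite{Qui,BG}]\label{fact_adams}
If $a$ is a positive integer prime to $p$, then $J(\psi^ay-y)=0$ for all $y\in\widetilde K^0(B)_{(p)}$.
\end{fact}

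\section{The completion theorem}\label{sec_completion}

In this section $H=U$. We fix $n$ and a prime $p$, and we localize all spectra at $p$. The letter $B$ ranges over the skeleta of $BU(n)$ for the Schubert cell structure.

\subsection{The rings $Q_B$}
For a point $\omega\in BU(n)$, multiplication by $\Vb_\omega$ in connective $K$-theory is an infinite loop map $\Z\times BU\to BU$. Let $\cT_\omega$ be its Thom spectrum. By Fact \ref{fact_thom}, these form a family $\cT$ of connective $E_\infty$-rings over $BU(n)$, with $\pi_0\cT_\omega=\Zp[u^{\pm1}]$. Here $u^k$ corresponds to the component $\{k\}\times BU$. Define the $E_\infty$-ring
\begin{align}
Q_B:=\Gamma(B;\cT)=\bigoplus_{k\in\Z}Q_{B,k},
\end{align}
where the summands correspond to these components. Since $B$ is finite, $\Gamma(B;-)$ preserves colimits and lowers connectivity by at most $\dim B$. The Thom isomorphism gives
\begin{align}\label{eq_HQ}
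H_*(Q_B)=H^{-*}(B)\otimes\Zp[u^{\pm1},u_1,u_2,\dots].
\end{align}
Here $u_i$ is the image of the generator of $H_{2i}(\CP^\infty)$ under $L\colon\CP^\infty\to\{1\}\times BU$. We set $u_0=u$, and $u_i=0$ for $i<0$. The ring \eqref{eq_HQ} is torsion-free.

\begin{defn}[The units {$[Y]$}]\label{def_unit}
Let $Y\in K^0(B)$ have rank $k$ and satisfy $J(Y\Vb)=0$. The map $Y\colon B\to\Z\times BU$ induces a map of families $S^{Y\Vb}\to\cT$. Composing with an oriented trivialization of $S^{Y\Vb}$ gives an element
\[
[Y]\in\pi_0Q_{B,k}.
\]
It restricts to $u^k$ on each fibre, so it is a unit.
\end{defn}

In particular, we may take $Y$ trivial of rank $p^e$ with $e$ large. Denote the resulting unit by $\Delta$. Its Hurewicz image is $u^{p^e}$. The oriented trivializations form a torsor under the finite $p$-group $[B,SL_1S_{(p)}]$. Hence any two choices $\Delta,\Delta'$ satisfy $\Delta^{p^a}=\Delta'^{\,p^{a'}}$ for some $a,a'$, and the next definition does not depend on the choice.

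\begin{defn}[Continuous maps]
A homotopy class $\phi\colon Q_B\to Z$ of maps of spectra is \emph{continuous} if $\phi\circ\Delta^{p^a}=\phi$ for some $a$. We write $h_B(Z)\subset[Q_B,Z]$ for the group of these classes, and put $h(Z):=\colim_Bh_B(Z)$.
\end{defn}

Put $Q^0=\bigoplus_{0\le k<p^e}Q_{B,k}$. Multiplication by the powers of $\Delta$ identifies $[Q_B,Z]$ with the group of functions $\Z\to[Q^0,Z]$. Under this identification,
\[
h_B(Z)=\colim_a\,\mathrm{Map}\bigl(\Z/p^a,[Q^0,Z]\bigr).
\]
Therefore $h$ takes cofibre sequences to long exact sequences.

\subsection{The maps $\alpha_j$}
The zero section of $L\otimes V_\omega$ gives maps
\[
R_1=(\CP^\infty)^{-nL}\longrightarrow(\CP^\infty)^{L\otimes V_\omega-nL}\longrightarrow\cT_\omega ,
\]
and hence a map $\rho\colon R_1\to Q_B$. In homology the first arrow is the cap product with $e(L\otimes V)=\sum_{l=0}^nc_lx^{n-l}$, where $c_l=c_l(V)$. So $\rho_*b_i=\sum_lc_lu_{i+l}$.

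We define maps $\alpha_j\colon R_j\to Q_B$ for all $j\ge0$ as follows.
\begin{itemize}
\item $\alpha_0$ is the unit, and $\alpha_1:=\rho-\alpha_0\circ\epsilon$.
\item Let $i$ be a power of $p$. The Euler number of $U(pi)/(U(i)\wr\Sigma_p)$ is $(pi)!/(i!^p\,p!)$, which is prime to $p$. Divide the transfer by this number, and let $\alpha_{pi}$ be the composite
\[
R_{pi}\longrightarrow D_pR_i\xrightarrow{D_p\alpha_i}D_pQ_B\longrightarrow Q_B .
\]
\item In general write $j=i_1+\dots+i_r$ as a sum of powers of $p$, each power occurring at most $p-1$ times. The multinomial coefficient $j!/(i_1!\cdots i_r!)$ is prime to $p$. Divide the transfer $R_j\to R_{i_1}\otimes\dots\otimes R_{i_r}$ by it, and follow with the product $\alpha_{i_1}\cdots\alpha_{i_r}$.
\end{itemize}
These maps are compatible with restriction to smaller skeleta.

\begin{lem}\label{lem_alpha}
In homology, the maps $\alpha_j$ induce the ring homomorphism from \eqref{eq_HR} to \eqref{eq_HQ} given by
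\begin{align}\label{eq_alpha}
\alpha_*(b_i)=\sum_{l=0}^nc_lu_{i+l}-\delta_{i0}.
\end{align}
\end{lem}

\begin{proof}
Let $\alpha_*$ denote the ring homomorphism \eqref{eq_alpha}. It agrees with $(\alpha_1)_*$ on $H_*R_1$. Suppose that it agrees with $(\alpha_i)_*$ on $H_*R_i$, where $i$ is a power of $p$. Compare the homomorphism induced by $D_pR_i\to Q_B$ with
\[
H_*(D_pR_i)\longrightarrow H_*(R_{pi})\xrightarrow{\alpha_*}H_*(Q_B).
\]
They agree on the image of $H_*(R_i^{\otimes p})$. This image spans rationally and the target is torsion-free, so they are equal. Precomposing with the normalized transfer and using Fact \ref{fact_tr} proves the claim for $pi$. The same argument applies to the last step of the construction.
\end{proof}

\subsection{Statement and proof}

\begin{thm}[The completion theorem]\label{thm_completion}
For every $p$-finite spectrum $Z$, the assignment $\phi\mapsto(\phi\circ\alpha_j)_j$ is an isomorphism
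\begin{align}\label{eq_completion}
h(Z)\xrightarrow{\ \cong\ }\bigoplus_{j\ge0}[R_j,Z].
\end{align}
\end{thm}

The statement includes the following lemma, which we prove in Section \ref{subsec_nil}.

\begin{lem}\label{lem_nil}
If $Z$ is $p$-finite and $\phi\colon Q_B\to Z$ is continuous, then $\phi\circ\alpha_j=0$ for all large $j$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm_completion} admitting Lemma \ref{lem_nil}]
By the lemma, \eqref{eq_completion} is a natural transformation. Both sides take cofibre sequences to long exact sequences. By the five lemma it is enough to treat $Z=\Sigma^dH\F_p$ for all $d\in\Z$.

Consider the graded rings and maximal ideals
\begin{align*}
P&=\F_p[b_i\mid i\ge-n], & \mathfrak m&=(b_i\mid i\ge-n),\\
\cO&=\F_p[c_1,\dots,c_n,u^{\pm1},u_1,u_2,\dots], & \mathfrak n&=(c_1,\dots,c_n,u-1,u_1,u_2,\dots),
\end{align*}
where $|b_i|=|u_i|=2i$ and $|c_l|=-2l$. The right side of \eqref{eq_completion} is the space of linear forms on $P_d$ that vanish on $(\mathfrak m^N)_d$ for some $N$.

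By \eqref{eq_HQ}, and since $\Delta^{p^a}-1$ acts on mod $p$ homology as $(u-1)^{p^{e+a}}$, the left side is the space of linear forms on $\cO_d$ that vanish on the degree $d$ part of some power of $(c_1,\dots,c_n,u-1)$. Consider a monomial of degree $d$ in the generators of $\mathfrak n$. If the number of its factors $c_l$ is bounded, then so is the number of its factors $u_i$ with $i>0$. So the left side is the space of linear forms on $\cO_d$ that vanish on $(\mathfrak n^N)_d$ for some $N$.

Formula \eqref{eq_alpha} defines a graded homomorphism $P\to\cO$. Modulo $\mathfrak n^2$ it is given by
\[
b_{-l}\mapsto c_l\quad(1\le l\le n),\qquad b_0\mapsto u-1,\qquad b_i\mapsto u_i\quad(i>0).
\]
So it induces an isomorphism $\mathfrak m/\mathfrak m^2\cong\mathfrak n/\mathfrak n^2$. The two associated graded rings are the symmetric algebras on these spaces. Hence $P/\mathfrak m^N\cong\cO/\mathfrak n^N$ for all $N$, and the theorem follows.
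\end{proof}

\subsection{A lemma on nilpotence}\label{subsec_nil}

\begin{proof}[Proof of Lemma \ref{lem_nil}]
\emph{Step 1: factoring $\phi$ through an $E_\infty$-quotient.}
Let $\cA=\bigoplus_{i\ge0}\Sigma^\infty B\Sigma_{i\,+}$ be the free $E_\infty$-ring on a generator of degree $0$. It is graded by $i$. Truncating this grading gives an $E_\infty$-ring $\cA_{<i}$ and a cofibre sequence of $\cA$-modules $\cA_{\ge i}\to\cA\to\cA_{<i}$.

Let $Q$ be a bounded below $E_\infty$-ring. Let $y\in\pi_0Q$, and let $\phi\colon Q\to Z$ satisfy $\phi\circ y=0$. Make $Q$ an $\cA$-algebra by means of $y$. We claim that $\phi$ factors through $Q\otimes_\cA\cA_{<i}$ for large $i$. Indeed, the composite
\[
Q\otimes_\cA\cA_{\ge i-1}\xrightarrow{\ y\ }Q\otimes_\cA\cA_{\ge i}\longrightarrow Q\xrightarrow{\ \phi\ }Z
\]
factors through $\phi\circ y$, so it is null. By Fact \ref{fact_nak}, the connectivity of the cofibre of the first arrow tends to infinity with $i$. Since $Z$ is bounded above, the map $Q\otimes_\cA\cA_{\ge i}\to Z$ is null for large $i$. This proves the claim.

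Apply the claim first to $Q_B$ with $y=\Delta^{p^a}-1$. Apply it again to the resulting ring, taking for $y$ a power of $p$ that annihilates $Z$. Both base changes commute with $\Gamma(B;-)$. So $\phi$ factors through
\[
Q':=\Gamma(B;\cT'),
\]
where $\cT\to\cT'$ is a map of families of connective $E_\infty$-rings over $B$. Moreover $\Lambda:=\pi_0\cT'_\omega$ is the quotient of $\Zp[u^{\pm1}]$ by a power of $u^{p^{e+a}}-1$ and a power of $p$. In particular $u-1$ is nilpotent in $\Lambda$.

\smallskip
\emph{Step 2: a filtration.}
Say that a map $W\to Q'$ has \emph{filtration $\ge f$} if it lifts to $\Gamma(B;\tau_{\ge f}\cT')$. The smash product of an $f$-connective and an $f'$-connective spectrum is $(f+f')$-connective, so filtrations add under products. Likewise, if $W\to Q'$ has filtration $\ge f$, then $D_pW\to D_pQ'\to Q'$ has filtration $\ge pf$. The spectrum $\Gamma(B;\tau_{\ge f}\cT')$ is $(f-\dim B)$-connective, so a map of large filtration becomes null in $Z$. It therefore suffices to show that the filtration of $\alpha_j\colon R_j\to Q'$ tends to infinity.

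\smallskip
\emph{Step 3: positive filtration.}
Consider the composite
\begin{align}\label{eq_bottom}
R_j\xrightarrow{\alpha_j}Q_B\longrightarrow Q'\longrightarrow\Gamma(B;H\Lambda).
\end{align}
Its target is an $H\Z$-algebra, and $H_*R_j$ is free. So \eqref{eq_bottom} is null as soon as the induced homomorphism $H_*R_j\to H^{-*}(B;\Lambda)$ is zero. By Lemma \ref{lem_alpha}, these homomorphisms form a ring homomorphism. It sends every $b_i$ into the ideal generated by $c_1,\dots,c_n$ and $u-1$, because the $u_i$ with $i>0$ go to zero for degree reasons. This ideal is nilpotent. So \eqref{eq_bottom} is null for large $j$, and there is a $t$ such that $\alpha_{p^t}$ has filtration $\ge1$.

By construction and Step 2, $\alpha_{p^{t+s}}$ has filtration $\ge p^s$. If $j\ge p^{t+s}$, then one of the factors in the definition of $\alpha_j$ is $\alpha_{p^{t'}}$ with $t'\ge t+s$. So $\alpha_j$ has filtration $\ge p^s$ as well. This completes the proof.
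\end{proof}

\section{Units of Minkowski rank}\label{sec_mink}

Fix $n$ and $p$, and put
\[
m:=\lfloor n/(p-1)\rfloor,\qquad N:=n+m+1,\qquad \mu:=v_p(\sM(n))=m+v_p(m!).
\]
We have $pm\le N-1$ and $N<p(m+1)$, so
\begin{align}\label{eq_mu}
v_p\bigl((N-1)!\bigr)=v_p(N!)=\mu .
\end{align}

\begin{prop}\label{prop_Y}
For every skeleton $B$ of $BU(n)$ there is a class $Y\in K^0(B)$ such that $J(Y\Vb)=0$ and $v_p(\operatorname{rank}Y)=\mu$.
\end{prop}

If an element of $U(n)$ of $p$-power order has rational trace, then this trace is an integer between $-m$ and $n$. The next lemma is an integral form of that observation.

\begin{lem}\label{lem_sym}
Let $\Zp[e_1,e_2,\dots]$ be the ring of symmetric functions. Let $s_a$ be the power sums, and put $x=s_1$. Then
\[
(x+m)_N=\prod_{i=-m}^{n}(x-i)
\]
lies in the ideal generated by $e_{n+1},\dots,e_N$ and the elements $s_a-x$ with $p\nmid a$.
\end{lem}

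\begin{proof}
Let $C$ be the quotient by the elements $s_a-x$ with $p\nmid a$. Since $s_a\equiv\pm ae_a$ modulo decomposables, $C$ is the polynomial ring $\Zp[x,e_p,e_{2p},\dots]$. So we may compute in $C\otimes\Q$. There, the series $\sum_ie_i(-z)^i=\exp(-\sum_as_az^a/a)$ is $(1-z)^x$ times a power series in $z^p$ with constant term $1$. Hence there are $f_l\in C\otimes\Q$ with $f_0=1$ and
\begin{align}\label{eq_ei}
e_i=\sum_{l=0}^mf_l\binom{x}{i-pl}\qquad(i\le N).
\end{align}
We will find a combination of $e_{n+1},\dots,e_N$ in which $f_1,\dots,f_m$ cancel.

For $0\le j\le m$, put
\[
P_j(\lambda):=(N-\lambda)_{m-j}\,(x-n-1+\lambda)_j\ \in\Z[x,\lambda].
\]
Writing binomial coefficients in terms of the Gamma function, we obtain for $0\le j,l\le m$
\begin{align}\label{eq_gamma}
\binom{x}{n+1+j-pl}=\gamma_l\,P_j(pl),\qquad
\gamma_l:=\frac{\Gamma(x+1)}{(N-pl)!\ \Gamma(x-n+pl)}\in\Q(x).
\end{align}
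Both sides vanish when $n+1+j-pl<0$. Note that $\gamma_0=(x)_{n+1}/N!$.

The sum of $N-\lambda$ and $x-n-1+\lambda$ is $x+m$. So Vandermonde's identity gives, for $0\le i\le m$,
\[
(x-n-1+\lambda)_i\,(x+m-i)_{m-i}=\sum_{r=0}^{m-i}\binom{m-i}{r}P_{i+r}(\lambda).
\]
The polynomial $(x-n-1+\lambda)_i$ is monic of degree $i$ in $\lambda$, and $(x+m-i)_{m-i}$ divides $(x+m)_m$. Therefore the $\Z[x]$-span of the $P_j$ contains $(x+m)_m$ times any integral polynomial of degree at most $m$ in $\lambda$. Choose $A_j\in\Z[x]$ with
\[
\sum_{j=0}^mA_jP_j(\lambda)=(x+m)_m\prod_{l=1}^m(\lambda-pl).
\]
By \eqref{eq_ei} and \eqref{eq_gamma},
\[
\sum_{j=0}^mA_j\,e_{n+1+j}=\gamma_0\,(x+m)_m\,(-p)^mm!=\frac{(-p)^m\,m!}{N!}\,(x+m)_N .
\]
The coefficient on the right is a unit of $\Zp$ by \eqref{eq_mu}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_Y}]
Evaluate Lemma \ref{lem_sym} on $V$. Then $e_i$ becomes $\lambda^iV$, which is zero for $i>n$, and $s_a$ becomes $\psi^aV$. With $Y_0:=\prod_{i=-m}^{n-1}(V-i)$ we obtain a finite sum
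\[
Y_0\Vb=\sum_{p\nmid a}Y_a\,(\psi^a\Vb-\Vb),\qquad Y_a\in K^0(B)_{(p)} .
\]
For $p\nmid a$ the operation $\psi^a$ is an automorphism of $K^0(B)_{(p)}$, since it acts on the quotients of the skeletal filtration by powers of $a$. Put
\[
Y_a':=(\psi^a)^{-1}Y_a,\qquad Y:=Y_0+\sum_a(Y_a-Y_a').
\]
Then
\[
Y\Vb=\sum_a\bigl(Y_a\,\psi^a\Vb-Y_a'\Vb\bigr)=\sum_a(\psi^a-1)(Y_a'\Vb).
\]
So $J(Y\Vb)=0$ by Fact \ref{fact_adams}. The rank of $Y$ equals that of $Y_0$, namely $(N-1)!$, and this has valuation $\mu$ by \eqref{eq_mu}. Finally, multiply $Y$ by an integer prime to $p$ to make it integral.
\end{proof}

\section{Applications to Euler numbers}\label{sec_app}

\subsection{Realization of Euler numbers}

\begin{thm}[The right half of \eqref{eq_main}]\label{thm_upper}
The number $d^H_n(k)$ divides $\sM(\nu)/\gcd(\sM(\nu),k)$.
\end{thm}

\begin{proof}
By Lemma \ref{lem_rel} (3) we may assume $H=U$. Fix $p$, localize at $p$, and let $\mu=v_p(\sM(n))$. It suffices to prove
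\begin{align}\label{eq_goal}
v_p\bigl(d^U_n(j)\bigr)\le\mu-v_p(j)\qquad(1\le j\le p^\mu).
\end{align}
Indeed, any $k$ is the sum of such a $j$ and a multiple of $p^\mu$. Then $v_p(j)=\min(\mu,v_p(k))$, and Lemma \ref{lem_rel} (1) applies.

Fix $j$. The spectrum $R_j$ is bounded below and of finite type. Choose $a\ge\mu+1$ such that $p^{a-\mu-1}$ annihilates the torsion of $\pi_{-1}R_j$. The spectrum
\[
Z:=\tau_{\le0}(R_j/p^a)
\]
is $p$-finite. Let $q\colon R_j\to Z$ be the natural map, and let $\bar\epsilon\colon Z\to\tau_{\le0}(S/p^a)=H\Z/p^a$ be induced by $\epsilon$. By the surjectivity in Theorem \ref{thm_completion}, there are a skeleton $B$ and a continuous map $\phi\colon Q_B\to Z$ with
\[
\phi\circ\alpha_j=q,\qquad \phi\circ\alpha_i=0\quad(i\ne j).
\]

We next identify $\bar\epsilon\circ\phi$. Let $\omega$ be the $0$-cell of $B$, and consider
\[
\theta\colon Q_B\longrightarrow\cT_\omega\longrightarrow H\Zp[u^{\pm1}]\longrightarrow H\Z/p^a .
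\]
The last arrow takes the coefficient of $(u-1)^j$ in the Taylor expansion at $u=1$, so it sends $u^k$ to $\binom kj$. The function $k\mapsto\binom kj \bmod p^a$ has a power of $p$ as a period, so $\theta$ is continuous. By Lemma \ref{lem_alpha}, the image of $b_0$ in $\Zp[u^{\pm1}]$ is $u-1$, and the other $b_i$ map to zero. Hence $\theta\circ\alpha_j=\bar\epsilon\circ q$, and $\theta\circ\alpha_i=0$ for $i\ne j$. By the injectivity in Theorem \ref{thm_completion}, we have $\bar\epsilon\circ\phi=\theta$ after enlarging $B$.

For this $B$, take $Y$ as in Proposition \ref{prop_Y}, and let $r$ be its rank. The class
\[
z:=\phi_*[Y]\in\pi_0Z=\pi_0(R_j/p^a)
\]
satisfies $\bar\epsilon_*z=\binom rj \bmod p^a$. The reduction of $z$ in $\pi_0(R_j/p^{\mu+1})$ has Bockstein equal to $p^{a-\mu-1}$ times a torsion element of $\pi_{-1}R_j$, which is zero. So this reduction lifts to an element of $\pi_0R_j$, whose Euler number is congruent to $\binom rj$ modulo $p^{\mu+1}$. Finally,
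\[
\binom rj=\frac rj\prod_{i=1}^{j-1}\frac{r-i}{i}
\]
has valuation $\mu-v_p(j)$, because $v_p(r)=\mu$ and $j\le p^\mu$. This proves \eqref{eq_goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main} (2)]
Write $d=d^H_n$ and $\sM=\sM(\nu)$. By Theorem \ref{thm_upper} we have $d(\sM)=1$, so $d(k+\sM)$ divides $d(k)$ for every $k$. Given $p$, choose a positive multiple $l$ of $\sM$ that is divisible by a power of $p$ larger than $k$. Then $\binom{k+l}{k}$ is prime to $p$, and Lemma \ref{lem_rel} (2) gives the first inequality in
\[
v_p(d(k))\le v_p(d(k+l))\le v_p(d(k+\sM))\le v_p(d(k)).\qedhere
\]
\end{proof}

\subsection{The first divisibility constraint}

Put $y=e^x-1$. For a Laurent series $w$ in $x$, write $w_i$ for the coefficient of $x^i$.

\begin{lem}\label{lem_ct}
For $m\ge0$, the constant term of $y^{-m(p-1)}$ has $p$-adic valuation $-m$. The constant term of $(2\sinh(x/2))^{-2m}$ has $2$-adic valuation $-2m$.
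\end{lem}

\begin{proof}
The constant term of $y^{-l}$ is $\Res y^{-l}dx/x$. This is the coefficient of $y^l$ in $y/((1+y)\log(1+y))$. Substitute $y=\pi z$, where $\pi^{p-1}=p$. The number $\pi^i/(i+1)$ is integral, and it is a unit only for $i=0$ and $i=p-1$. So
\[
(1+y)\log(1+y)/y\equiv1+z^{p-1}\pmod\pi .
\]
The coefficient of $z^{m(p-1)}$ in the reciprocal is therefore a unit. This proves the first claim.

For the second, put $z=\sinh(x/2)$. The constant term is $4^{-m}$ times the coefficient of $z^{2m}$ in the reciprocal of
\[
\frac{\sqrt{1+z^2}\,\arsinh z}{z}=(1+z^2)\sum_{i\ge0}(-1)^i\frac{(2i)!!}{(2i+1)!!}z^{2i}\equiv1+z^2\pmod2 .\qedhere
\]
\end{proof}

\begin{thm}[The left half of \eqref{eq_main}]\label{thm_lower}
The number $\sD(\nu)$ divides $k\,d^H_n(k)$.
\end{thm}

\begin{proof}
By Lemma \ref{lem_rel} (2) with $j=1$, we may assume $k=1$.

Let $H=U$. The Chern character identifies $K^0(R_1)$ with $y^{-n}\Z[[y]]$. A class in $\pi_0R_1$ of Euler number $\chi$ has Hurewicz image $\chi b_0$. Pairing it with $w\in K^0(R_1)$ shows that $\chi w_0$ is an integer. By Lemma \ref{lem_ct}, $p^{\lfloor n/(p-1)\rfloor}$ divides $\chi$ for every $p$.

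Let $H=Sp$. The odd primes follow from the complex case and Lemma \ref{lem_rel} (3). An $Sp(1)$-manifold $X$ of level $n$ is spin. If $\pm x$ are the Chern roots of $E$, then $\Eul(X)=\pm\langle x^{2n},[X]\rangle$, and
\[
\widehat A(X)=\pm\Eul(X)\cdot\bigl((2\sinh(x/2))^{-2n}\bigr)_0 .
\]
The $\widehat A$-genus of a closed spin $4n$-manifold is an integer, and it is even when $n$ is odd \cite{AH}. By Lemma \ref{lem_ct}, $\delta_{2n}4^n$ divides $\Eul(X)$.

The remaining factor $\delta_n$ for $H=U$ and $n\equiv2\pmod4$ follows from the quaternionic case and Lemma \ref{lem_rel} (3).
\end{proof}

\subsection{The second divisibility constraint}

We now prove Theorem \ref{thm_main} (3). By Lemma \ref{lem_rel} (3) we may assume $H=U$. So let $p$ be odd, $n=p(p-1)$ and $k\ge2$.

Take a class in $\pi_0R_k$ of Euler number $\chi$. Transfer it to $R_1\otimes R_1\otimes R_{k-2}$, apply $\epsilon$ to the last factor, and add to the result its image under the flip. We obtain a class in $\pi_0(R_1\otimes R_1)$ with Hurewicz image
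\[
\sum_{|i|\le n}a_i\,b_i\otimes b_{-i},\qquad a_i=a_{-i},\qquad a_0=2k(k-1)\chi .
\]
Pairing with $K$-theory shows that the symmetric bilinear form
\[
\langle w,w'\rangle:=\sum_{|i|\le n}a_i\,w_i\,w'_{-i}\qquad\text{on}\qquad W:=y^{-n}\Zp[[y]]
\]
takes values in $\Zp$.

\begin{lem}\label{lem_rigid}
For $w\in W$ and $r\in\Z$ we have $\langle e^{rx},w\rangle\equiv a_0w_0\pmod{r\Zp}$.
\end{lem}

\begin{proof}
Consider the polynomial
\[
q_w(t):=\Res e^{tx}w\,dx=\Res(1+y)^{t-1}w\,dy=\sum_{i=1}^nw_{-i}\frac{t^{i-1}}{(i-1)!}.
\]
It maps $\Z$ into $\Zp$. For $w=(1+y)y^{-l-1}$ with $0\le l<n$, it equals $\binom tl$. Let $\ell$ be the linear form on polynomials of degree less than $n$ defined by $\ell(t^{i-1})=a_i/i$. Then
\begin{align}\label{eq_rigid}
\langle e^{rx},w\rangle=a_0w_0+r\,\ell\bigl(q_w(rt)\bigr).
\end{align}
The cases $r=0$ and $r=1$ show that $\ell\bigl(\binom tl\bigr)\in\Zp$ for $0\le l<n$. By Newton's interpolation formula, $\ell$ is a $\Zp$-linear combination of the evaluations at $0,\dots,n-1$. Hence $\ell(q_w(rt))\in\Zp$, and \eqref{eq_rigid} proves the lemma.
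\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main} (3)]
Let $g$ be the substitution $x\mapsto(1+p)x$. It preserves $W$ and the bilinear form. Modulo $p$ we have $gy\equiv y(1+y^{p-1}+y^p)$ and $y^p\equiv e^{px}-1$. For $w:=y^{-n}$ it follows that
\[
gw\equiv y^{-n}\bigl(1+y^{n}+y^{p^2}\bigr)^{-(p-1)}\equiv w+f\pmod{pW},
\]
where $f\in\Z[[e^{px}-1]]$ has constant term $1$. Therefore
\[
0=\langle gw,gw\rangle-\langle w,w\rangle\equiv2\langle f,w\rangle+\langle f,f\rangle\pmod p .
\]
We have $\langle f,f\rangle=a_0$. Modulo $y^{n+1}$, which does not affect the pairing, $f$ is an integral combination of the series $e^{prx}$, with coefficients adding up to $1$. So $\langle f,w\rangle\equiv a_0w_0\pmod p$ by Lemma \ref{lem_rigid}. Thus
\[
a_0(2w_0+1)\in p\,\Zp .
\]
By Lemma \ref{lem_ct} we have $v_p(2w_0+1)=-p$. So $p^{p+1}$ divides $a_0=2k(k-1)\chi$.
\end{proof}

This completes the proof of Theorem \ref{thm_main}.

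\subsection{Comparison of the bounds}

\begin{proof}[Proof of Corollary \ref{cor_exact}]
If $p(p-1)>\nu$, then $\sD(\nu)$ and $\sM(\nu)$ both have valuation $\lfloor\nu/(p-1)\rfloor$, which gives (1). If $\nu=p(p-1)$, then $v_p(\sM(\nu))=p+1$, so (2) follows from parts (1) and (3) of Theorem \ref{thm_main}. Part (3) holds because $\sD(2)=\sM(2)=24$.
\end{proof}

\begin{ex}[Levels two and three]
The $Sp(k)$-manifolds of level $2$ are the closed $8k$-manifolds with four anticommuting almost complex structures. They satisfy $720\mid k\,\Eul(X)$, whereas \eqref{eq_LY} gives only $12\mid k\,\Eul(X)$. The odd part of $d^{Sp}_2(k)$ is exactly $45/\gcd(45,k)$.

At level $3$ and $k=2$, the first constraint gives $27\mid\Eul(X)$. The second gives $81\mid\Eul(X)$, and no higher power of $3$ is forced.
\end{ex}

\begin{rem}[What remains open]\label{rem_open}
By Theorem \ref{thm_main} (2), the numbers $d^H_n(k)$ for fixed $n$ form a finite table. Apart from the cases in Corollary \ref{cor_exact} and those where the two sides of \eqref{eq_main} have the same valuation, we have not determined their $p$-parts for $p(p-1)\le\nu$. In particular, we do not know in general whether an $H(k)$-manifold of level $n$ with Euler number $1$ forces $\sM(\nu)\mid k$. Corollary \ref{cor_exact} and Theorem \ref{thm_lower} show that it does at every prime with $p(p-1)\ge\nu$.
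\end{rem}

\end{document}
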